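\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{prop}[thm]{PROPOSITION}
\newtheorem{lemma}[thm]{LEMMA}

\newcommand{\RN}{\mathbb R^n}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Quadratic $A_1$ bounds from unweighted bounds]{Quadratic $A_1$ bounds for commutators from the unweighted bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ortiz-Caraballo's sharp inequality
$$
\|[b,T]\|_{L^p(w)}\le c_{n,T}\,\|b\|_{BMO}\,(pp')^2\,[w]_{A_1}^2,\qquad 1<p<\infty,
$$
of its version for arbitrary weights, and of its $L\log L$ endpoint. We cut the function along the level sets of the maximal function of the weight. A Whitney decomposition and H\"older's inequality then reduce all three estimates to Lebesgue measure.
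\end{abstract}

\maketitle

\section{Introduction and main results}

This note gives an elementary proof of the sharp $A_1$ estimates for the commutator $[b,T]f=b\,Tf-T(bf)$ of a Calder\'on--Zygmund operator $T$ and a function $b\in BMO$. We first recall where these estimates come from and how they have been proved.

A weight $w$ belongs to $A_1$ if $[w]_{A_1}=\|Mw/w\|_\infty$ is finite, where $M$ is the Hardy--Littlewood maximal operator. C. Fefferman and Stein \cite{FS} showed that $M$ maps $L^1(Mw)$ into $L^{1,\infty}(w)$ for every weight, which gives a weak type bound linear in $[w]_{A_1}$. For singular integrals, Lerner, Ombrosi and P\'erez \cite{LOP1,LOP2} obtained
\begin{equation}\label{lop}
\|T\|_{L^p(w)}\le c\,pp'[w]_{A_1},\qquad
\|T\|_{L^1(w)\to L^{1,\infty}(w)}\le c\,\Phi([w]_{A_1}).
\end{equation}
Here and below $\Phi(t)=t(1+\log^+t)$, $p'=p/(p-1)$ and $M_rw=M(w^r)^{1/r}$.

The analogues for $[b,T]$ are due to Ortiz-Caraballo \cite{OC}; see also \cite{OPR}. Her proof of the strong bound combines weighted duality, the Rubio de Francia algorithm, quantitative weighted inequalities for the sharp maximal function, and Buckley's theorem. Later approaches rest on the sparse domination of $[b,T]$ found by Lerner, Ombrosi and Rivera-R\'{\i}os \cite{LOR}, of which there are now other proofs \cite{IPR,LL}. One first constructs a sparse family by recursion. The strong bound then comes from a weighted estimate for the sparse forms, either through the Rubio de Francia algorithm as in \cite{R} or directly as in \cite{IPR}. The endpoint bound needs a separate weighted argument \cite{LOR}.

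We shall see that both bounds follow from the unweighted ones, by the same argument. The first theorem contains the main result of \cite{OC}, since $p'+r'\le 2p'r'$.

\begin{thm}\label{strong}
Let $T$ be a Calder\'on--Zygmund operator, $b\in BMO$ and $1<p,r<\infty$. There is $c=c_{n,T}$ such that, for every weight $w$ and every $f\in L^\infty_c(\RN)$,
\begin{equation}\label{two}
\begin{split}
\|[b,T]f\|_{L^p(w)}
&\le c\,\|b\|_{BMO}\,p^2p'(p'+r')\,(r')^{1/p'}\|f\|_{L^p(M_rw)}\\
&\le 2c\,\|b\|_{BMO}\,(pp')^2(r')^{1+1/p'}\|f\|_{L^p(M_rw)}.
\end{split}
\end{equation}
Consequently, for $w\in A_1$,
\begin{equation}\label{one}
\|[b,T]\|_{L^p(w)}\le c\,\|b\|_{BMO}\,(pp')^2[w]_{A_1}^2 .
\end{equation}
None of the exponents of $p$, $p'$ and $[w]_{A_1}$ in \eqref{one} can be lowered.
\end{thm}

The second theorem contains the endpoint estimate of \cite{OC}, whose constant is $\Phi([w]_{A_1})^2$. The gain of one logarithm was first obtained in \cite{LOR}.

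\begin{thm}\label{weak}
With $T,b,r,w,f$ as above, there is $c=c_{n,T}$ such that, for all $\lambda>0$,
\begin{equation}\label{twoweak}
w(\{|[b,T]f|>\lambda\})\le c\,\Phi(r')\int_{\RN}\Phi\Big(\|b\|_{BMO}\frac{|f|}{\lambda}\Big)M_rw\,dx .
\end{equation}
Consequently, for $w\in A_1$,
\begin{equation}\label{oneweak}
w(\{|[b,T]f|>\lambda\})\le c\,\Phi(\|b\|_{BMO})\,[w]_{A_1}\Phi([w]_{A_1})\int_{\RN}\Phi\Big(\frac{|f|}{\lambda}\Big)w\,dx .
\end{equation}
\end{thm}

The proof has two steps. If the maximal function of a weight is bounded on the support of $f$, then the weight has bounded averages on the Whitney cubes of the complement. On these cubes $Tf$ is nearly constant, so the weight can be replaced by $1$ (Lemma \ref{whitney}). A general $f$ is a sum of such functions, one for each level of $M_rw$, and H\"older's inequality adds them up at the cost of a geometric series (Proposition \ref{levels}). We use no sparse family, sharp maximal function, weighted duality or weighted bound for $M$ or $T$.

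The ingredients have precedents. Sorting by the size of the averages of the weight was used for square functions by Chang, Wilson and Wolff \cite{CWW}. For power weights, our splitting is the familiar one into annuli; see \cite{SW}. Comparing a singular integral at two points of a Whitney cube is a step in the good-$\lambda$ method of Coifman and Fefferman \cite{CF}. The choice of $p$ in Section \ref{sec:weak} comes from \cite{LOP1,LOP2}. We have not found the reduction in Proposition \ref{levels} in the literature.

We take for granted only classical unweighted results: the Calder\'on--Zygmund theory, the John--Nirenberg inequality, and the Coifman--Rochberg--Weiss theorem on $L^2$ and $L^3$. Section \ref{sec:prelim} states them and, for completeness, reproves two known lemmas. The new argument is in Section \ref{sec:strong}.

\section{Preliminaries and notation}\label{sec:prelim}

A weight is a nonnegative locally integrable function. Cubes have sides parallel to the axes, and $h_Q=\av{h}_Q$ is the mean of $h$ on $Q$. Thus $Mh(x)=\sup_{Q\ni x}\av{|h|}_Q$, a lower semicontinuous function. We write $a\wedge\lambda=\min(a,\lambda)$, and $\|\cdot\|_p$ refers to Lebesgue measure. The letter $c$ denotes constants depending only on $n$ and $T$. By homogeneity we assume $\|b\|_{BMO}=\sup_Q\av{|b-b_Q|}_Q=1$, and we put $C=[b,T]$. Note that $t\le\Phi(t)$ and $\Phi(st)\le\Phi(s)\Phi(t)$.

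\medskip
\textbf{BMO functions.} The John--Nirenberg inequality says that $\av{e^{\gamma|b-b_Q|}}_Q\le c$ for some $\gamma=\gamma_n>0$. Since $t^q\le q^qe^t$ and $st\le\Phi(s)+e^t$ for $s,t\ge0$, it gives
\begin{align}
\av{(1+|b-b_Q|)^q}_Q^{1/q}&\le c\,q\qquad(1\le q<\infty),\label{jn1}\\
\av{(1+|b-b_Q|)|h|}_Q&\le c\,\big(1+\av{\Phi(|h|)}_Q\big).\label{jn2}
\end{align}
We shall use the maximal operator
$$
Nh(x)=\sup_{Q\ni x}\av{(1+|b-b_Q|)|h|}_Q .
$$

\textbf{Calder\'on--Zygmund operators.} The operator $T$ is linear and bounded on $L^2$. For compactly supported $h\in L^2$ it is given off $\supp h$ by $Th(x)=\int K(x,y)h(y)\,dy$, and we always use this representative there. The kernel satisfies $|K(x,y)|\le c|x-y|^{-n}$ and, for some $\varepsilon>0$,
$$
\Delta_{x,z}(y):=|K(x,y)-K(z,y)|+|K(y,x)-K(y,z)|\le c\,\frac{|x-z|^\varepsilon}{|x-y|^{n+\varepsilon}}
$$
if $|x-y|>2|x-z|$. Both $T$ and $M$ are of weak type $(1,1)$, and $\|T\|_{L^p}\le c\,pp'$, $\|M\|_{L^p}\le c\,p'$; see \cite{G}. The theorem of Coifman, Rochberg and Weiss \cite{CRW} (see \cite{ABKP} for general $T$) gives $\|C\|_{L^2}+\|C\|_{L^3}\le c$.

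Put $Q^*=6\sqrt n\,Q$ and let $x,z\in Q$. If $y\notin Q^*$ lies in $2^jQ\setminus2^{j-1}Q$, then $\Delta_{x,z}(y)\le c\,2^{-j\varepsilon}/|2^jQ|$. Also $|b_{2^jQ}-b_Q|\le2^nj$. Summing over $j$ we get the usual tail estimates
\begin{equation}\label{tail}
\int_{\RN\setminus Q^*}\Delta_{x,z}\,|h|\le c\,Mh(z),\qquad
\int_{\RN\setminus Q^*}\Delta_{x,z}\,|b-b_Q|\,|h|\le c\,Nh(z).
\end{equation}

\textbf{Unweighted estimates.} The next lemma is known. Its endpoint bound for $C$ is due to P\'erez \cite{P}, and we recall the standard proof by Calder\'on--Zygmund decomposition.

\begin{lemma}\label{unw}
Let $S$ be $C$ or $N$. For $f\in L_c^\infty$, $t>0$ and $1<p<\infty$,
$$
|\{|Sf|>t\}|\le c\int\Phi(|f|/t),\qquad \|Sf\|_p\le c\,(pp')^2\|f\|_p .
$$
\end{lemma}

\begin{proof}
By homogeneity it suffices to prove the first bound for one value of $t$. For $N$, \eqref{jn2} gives $Nf\le c+cM(\Phi(|f|))$, and we use the weak type of $M$.

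For $C$, take the Calder\'on--Zygmund decomposition $f=g+\sum h_j$ at height $1$. Thus $h_j=(f-f_{Q_j})\chi_{Q_j}$, $|f_{Q_j}|\le2^n$, $\sum|Q_j|\le\|f\|_1$ and $\|g\|_2^2\le2^n\|f\|_1$. The series $\sum h_j$ and $H=\sum(b-b_{Q_j})h_j$ converge in $L^2$, so
$$
|Cf|\le|Cg|+\sum_j|b-b_{Q_j}|\,|Th_j|+|TH|\quad\text{a.e.}
$$
We have $\|Cg\|_2^2\le c\|f\|_1$. As $h_j$ has mean zero, \eqref{tail} with $h=1$ bounds the integral of the $j$th summand over $\RN\setminus Q_j^*$ by $c\|h_j\|_1$. By \eqref{jn2}, $\|H\|_1\le c\int\Phi(|f|)$. Discard $\bigcup Q_j^*$, and apply Chebyshev's inequality to the first two terms and the weak type of $T$ to the third. This gives $|\{|Cf|>3\}|\le c\int\Phi(|f|)$.

By H\"older's inequality and \eqref{jn1}, $Nf\le cM_{3/2}|f|$, so $\|N\|_{L^p}\le c$ for $p\ge2$. In particular both operators are bounded on $L^3$, and cutting $f$ at height $t$ yields
$$
|\{|Sf|>2t\}|\le c\int_{|f|>t}\Phi(|f|/t)+c\int_{|f|\le t}(|f|/t)^3 .
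$$
For $p\le2$ integrate against $t^{p-1}dt$ and use
\begin{equation}\label{int}
\int_0^1t^{p-1}\Phi(1/t)\,dt=\frac1{p-1}+\frac1{(p-1)^2}\le(p')^2
\end{equation}
to get $\|Sf\|_p^p\le c(p')^2\|f\|_p^p$. The case $p>2$ for $C$ follows since its transpose is $-[b,T^t]$.
\end{proof}

\textbf{Reverse H\"older inequality.} The $A_1$ condition enters only through the following lemma.

\begin{lemma}[\cite{LOP1}]\label{rh}
Let $w\in A_1$, $\delta=(2^{n+1}[w]_{A_1})^{-1}$ and $r=1+\delta$. Then $r'\le2^{n+2}[w]_{A_1}$ and $M_rw\le2[w]_{A_1}w$ a.e.
\end{lemma}

\begin{proof}
On a cube $Q$, let $m$ be the dyadic maximal function of $w$ relative to $Q$, truncated at a height $L>w_Q$. Then $w_Q\le m\le[w]_{A_1}w$ a.e. For $t\ge w_Q$, the set $\{m>t\}$ is a disjoint union of cubes on which $w$ has mean at most $2^nt$. Hence
\begin{align*}
\int_Qm^\delta w-w_Q^\delta\,w(Q)&=\delta\int_{w_Q}^\infty t^{\delta-1}w(\{m>t\})\,dt\\
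&\le2^n\delta\int_Qm^{1+\delta}\le\frac12\int_Qm^\delta w .
\end{align*}
Absorb the last term and let $L\to\infty$. This gives $\av{w^r}_Q\le2w_Q^r$, so $M_rw\le 2Mw$.
\end{proof}

\section{The strong case}\label{sec:strong}

Fix $1<p,r<\infty$ and put $s=\sqrt r$, so that $s'=(r+\sqrt r)/(r-1)\le2r'$. Define
$$
Gf=|Cf|+Nf+pr'\,(|Tf|+Mf).
$$
The two results below involve a truncation height $0<\lambda\le\infty$. Theorem \ref{strong} uses $\lambda=\infty$, and Theorem \ref{weak} uses $\lambda=1$.

\begin{lemma}\label{whitney}
Let $f\in L_c^\infty$, and let $u$ be a weight with $M_su\le2$ on $\supp f$. Then
$$
\int(|Cf|\wedge\lambda)^p\,u\,dx\le c^p\int(Gf\wedge\lambda)^p\,dx .
$$
\end{lemma}

\begin{proof}
We may assume that $F=\supp f$ is nonempty. Since $u\le2$ a.e.\ on $F$, the inequality holds for the integrals over $F$. The complement of $F$ is partitioned by the maximal dyadic cubes $Q$ with $Q^*\cap F=\emptyset$, so it suffices to prove the inequality on each of them. If $P$ is the parent of such a $Q$, then $P^*$ meets $F$. Therefore
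\begin{equation}\label{mean}
\av{u}_Q\le\av{u^s}_Q^{1/s}\le c\,\av{u^s}_{P^*}^{1/s}\le 2c .
\end{equation}

Let $E=\{z\in Q:|b(z)-b_Q|\le2\}$, so that $|E|\ge|Q|/2$. Write $Cf=(b-b_Q)Tf-Tg$ with $g=(b-b_Q)f$. Both $f$ and $g$ vanish on $Q^*$. So for $x\in Q$ and $z\in E$, \eqref{tail} gives
\begin{align*}
|Tf(x)|&\le|Tf(z)|+cMf(z),\\
|Tg(x)|&\le|Tg(z)|+cNf(z)\le|Cf(z)|+2|Tf(z)|+cNf(z),
\end{align*}
and hence
$$
|Cf(x)|\le|Cf(z)|+cNf(z)+c\,(1+|b(x)-b_Q|)\big(|Tf(z)|+Mf(z)\big).
$$
Take the norm in $L^p(Q,u(x)\,dx/|Q|)$. By H\"older's inequality, \eqref{jn1} and \eqref{mean}, the function $1$ has norm at most $c$, and $1+|b-b_Q|$ has norm at most $c\,ps'$. Thus $\av{|Cf|^pu}_Q^{1/p}\le c\,Gf(z)$. Since also $\av{\lambda^pu}_Q^{1/p}\le c\lambda$, we have
$$
\av{(|Cf|\wedge\lambda)^pu}_Q\le c^p\,(Gf(z)\wedge\lambda)^p,\qquad z\in E .
$$
Integrating over $z\in E$ finishes the proof.
\end{proof}

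Now let $w$ be any weight and $f\in L^\infty_c$. Inequalities \eqref{two} and \eqref{twoweak} are trivial if $w=0$ a.e.\ or if their right sides are infinite. So we may assume that $0<M_rw<\infty$ a.e.\ on $\{f\ne0\}$. Then
\begin{equation}\label{split}
f=\sum_{k\in\mathbb Z}f_k,\qquad f_k=f\,\chi_{\{e^{(k-1)p}<M_rw\le e^{kp}\}} .
\end{equation}

\begin{prop}\label{levels}
With this notation,
$$
\int(|Cf|\wedge\lambda)^p\,w\,dx\le c^p\,(r')^{p-1}\sum_ke^{kp}\int(Gf_k\wedge\lambda)^p\,dx .
$$
\end{prop}

\begin{proof}
Put
$$
a_k=|Cf_k|\wedge\lambda,\qquad t_k=e^{-kp}w,\qquad u_k=1+t_k^s .
$$
The series \eqref{split} converges in $L^2$, so $|Cf|\wedge\lambda\le\sum a_k$ a.e. At a point where $0<w<\infty$, write $w^{1/p}=(t_k/u_k)^{1/p}\,e^ku_k^{1/p}$. H\"older's inequality gives
\begin{equation}\label{holder}
w\,\Big(\sum_ka_k\Big)^p\le\Big(\sum_k(t_k/u_k)^{p'/p}\Big)^{p-1}\sum_ke^{kp}a_k^p\,u_k .
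\end{equation}
The numbers $\tau_k=t_k^{p'/p}$ form a geometric progression of ratio $e^{-p'}\le e^{-1}$. Hence
\begin{align*}
\sum_k(t_k/u_k)^{p'/p}&\le\sum_{\tau_k\le1}\tau_k+\sum_{\tau_k>1}\tau_k^{1-s}\\
&\le\sum_{m\ge0}\big(e^{-m}+e^{-m(s-1)}\big)\le2+s'\le4r' .
\end{align*}
Since $s^2=r$, we have $M_su_k\le1+(e^{-kp}M_rw)^s\le2$ on the closed set $\{M_rw\le e^{kp}\}$, which contains $\supp f_k$. Integrate \eqref{holder} and apply Lemma \ref{whitney} to each nonzero $f_k$ with the weight $u_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
Lemma \ref{unw} and the $L^p$ bounds for $T$ and $M$ give
$$
\|Gf_k\|_p\le c\,p^2p'(p'+r')\,\|f_k\|_p .
$$
By \eqref{split}, $\sum_ke^{kp}|f_k|^p\le e^p|f|^pM_rw$. So Proposition \ref{levels} with $\lambda=\infty$ yields \eqref{two}. Taking $r$ from Lemma \ref{rh} we obtain \eqref{one}, first on $L_c^\infty$ and then on $L^p(w)$ by density.

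For sharpness we use the customary logarithmic symbol and power weights (compare \cite{ChPP,MRS}). Let $T$ be the multiple of the first Riesz transform with kernel $(x_1-y_1)|x-y|^{-n-1}$, and let $b=\log|x|$. Put $B^\pm=\{|x|<1,\ \pm x_1>0\}$ and $f=\chi_{B^+}$. For $x\in B^-$,
$$
[b,T]f(x)=\int_{B^+}\log\frac{|y|}{|x|}\ \frac{y_1-x_1}{|x-y|^{n+1}}\,dy\ge c_1\log^2\frac1{|x|}-c_2
$$
with dimensional constants $c_1,c_2>0$. Indeed, where $|y|>|x|$ the second factor is at least $y_1(2|y|)^{-n-1}$. By scaling and rotation, the rest of the integral has modulus at most $\int_{|y|<1}\log(1/|y|)\,|\theta-y|^{-n}dy<\infty$, where $\theta$ is any unit vector.

For $0<\delta\le n$ the weight $w=|x|^{\delta-n}$ has $[w]_{A_1}\le c/\delta$, and polar coordinates give
$$
\frac{\|[b,T]f\|_{L^p(w)}}{\|f\|_{L^p(w)}}\ge c_1\frac{\Gamma(2p+1)^{1/p}}{\delta^2}-c_2\ge c_1\Big(\frac{2p}{e\delta}\Big)^2-c_2 .
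$$
Letting $\delta\to0$ shows that $[w]_{A_1}^2$ is needed for each $p$. Taking $w=1$ and $p\to\infty$ shows that $p^2$ is needed. This commutator is its own transpose, so $(p')^2$ is needed as $p\to1$.
\end{proof}

\section{The weak case}\label{sec:weak}

\begin{proof}[Proof of Theorem \ref{weak}]
By homogeneity we may take $\lambda=1$. Let $1<p\le2$. Lemma \ref{unw} and the weak type of $T$ and $M$ give
$$
|\{Gf_k>t\}|\le c\,\big(\Phi(1/t)+r'/t\big)\int\Phi(|f_k|).
$$
Integrating against $pt^{p-1}dt$ over $(0,1)$ and using \eqref{int}, we find
$$
\int(Gf_k\wedge1)^p\le c\,p'(p'+r')\int\Phi(|f_k|).
$$
By \eqref{split}, $\sum_ke^{kp}\Phi(|f_k|)\le e^2\Phi(|f|)M_rw$. So Proposition \ref{levels} yields
$$
w(\{|Cf|>1\})\le\int(|Cf|\wedge1)^pw\le c\,(r')^{p-1}p'(p'+r')\int\Phi(|f|)\,M_rw .
$$
Choose $p'=2+\log r'$. Then $(r')^{p-1}\le e$ and $p'(p'+r')\le6\,\Phi(r')$, which proves \eqref{twoweak}. Lemma \ref{rh} and the submultiplicativity of $\Phi$ give \eqref{oneweak}.
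\end{proof}

With $T$ in place of $C$ and $Gf=|Tf|+Mf$, the same argument also proves both estimates in \eqref{lop}.

\end{document}
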